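\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions (A1)--(A4)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ga}{\vartheta}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\law}{\xrightarrow{\mathcal L}}

\title{A short proof of the limit theorem for testing invariance under an estimated reflection: rigid motions and first derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

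\begin{document}
\maketitle

\begin{abstract}
Invariance of a multivariate law under reflection through an unknown subspace can be tested by estimating the subspace with principal components and comparing two parts of the sample on half-spaces. Cholaquidis, Cuesta-Albertos, Fraiman and Hern\'andez-Banadik obtained the Gaussian limit of the resulting process for triangular arrays and based a bootstrap test on it. We give a short proof of their theorem. Centering the data and estimating the reflection amount to one small rigid motion, whose effect is found by integrating the gradient of the density along a segment. An exact matrix identity replaces the perturbation expansion of the eigenvectors, and only one central limit theorem is used. The limit process is unchanged, while all the assumptions on projected densities and on second derivatives are removed.
\end{abstract}

\section{Introduction}

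A symmetry hypothesis usually contains unknown parameters, and estimating them changes the null distribution of the test statistic. This phenomenon has been studied for goodness of fit by \citet{durbin} and for univariate symmetry about an unknown center by \citet{arcones}. Following \citet{romano}, one can justify a bootstrap calibration in such problems by proving a limit theorem along sequences of null distributions.

\citet{ccfh} carry out this program for reflections of $\R^d$ through an unknown subspace. When the covariance matrix has simple spectrum, such a subspace is spanned by principal directions. They estimate these directions from one third of the data, and compare the other two thirds after centering both and reflecting one. Their main result, Theorem~5.1 of that paper, gives the Gaussian limit of the comparison process, indexed by all half-spaces, when the sampling law varies with the sample size.

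\paragraph*{Why the estimated parameters are the difficulty}
The original proof, the only one we know of, treats the two estimated parameters separately. Centering is handled by a second-order expansion of the projected distribution functions. The reflection is handled by a second-order expansion of the joint density in the frame of eigenvectors, together with an eigenvector expansion with quadratic remainder. The two corrections then interact, and the cross term calls for a Lipschitz condition on the projected densities. Altogether the argument uses five lemmas, three applications of central limit theorems, and a four-term decomposition whose last term is split again into three.

\paragraph*{Our contribution}
We show that no remainder estimate is needed. Each of the two halves of the test process is an ordinary empirical measure displaced by a \emph{single} rigid motion close to the identity. We compute the effect of such a motion once, at the level of densities in $L_1$, by the fundamental theorem of calculus. Convergence in $L_1$ is automatically uniform over half-spaces, and no cross term appears. The error in the estimated reflection is given by an exact identity. Finally, adding the monomials of degree one and two to the index class makes the whole test process a deterministic function of three empirical processes, so that one Donsker theorem suffices. We obtain the full theorem under weaker hypotheses.

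The tools have clear antecedents. Splitting an empirical process with estimated parameters into a fluctuation and a drift is classical; see \citet{vw07}, and \citet{steland} for a delta-method treatment of affinely standardized distribution functions. The matrix identity is the finite-dimensional case of the formula of \citet{birman}. Donsker theorems along sequences of laws are developed by \citet{sheehy}, and we quote the version on which \citet{ccfh} also rely. Their proof likewise contains a slab bound, a reflection of the second subsample, and the $L_1$-continuity of affine changes of variables. We reuse these three devices, but none of their lemmas.

\paragraph*{Paper organization}
Section~\ref{sec:setup} defines the test process. Section~\ref{sec:main} states the limit theorem and its consequence for the bootstrap, and Section~\ref{sec:disc} adds some comments. Complete proofs follow in the Supplementary Material.

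\section{Setup}\label{sec:setup}

Let $d\ge2$ and let $X_{n,1},\dots,X_{n,n}$ be i.i.d.\ with law $P_n$ on $\R^d$. The mean, covariance matrix and density of $P_n$ are $\mu_n,\Sigma_n,f_n$, and those of the limiting law $P$ are $\mu,\Sigma,f$. The centered laws $P_n^c$ and $P^c$ have densities $p_n=f_n(\cdot+\mu_n)$ and $p=f(\cdot+\mu)$. We write $\nu g=\int g\,d\nu$, and
\[
\F=\{\ga_{a,b}:a\in\mathbb S^{d-1},\,b\in\R\},\qquad
\F_h=\{\ga_{h,b}:b\in\R\},\qquad
\ga_{a,b}(x)=\mathbf 1\{a^\top x\le b\}.
\]
The supremum norm over a class $\G$ is $\|\cdot\|_\G$. For $g:\R^d\to\R^d$, put $\|g\|_w=\int(1+\|x\|)\|g(x)\|\,dx$.

Fix $S\subseteq\{1,\dots,d\}$. For a symmetric matrix $M$, let $\lambda_1(M)\ge\dots\ge\lambda_d(M)$ be its eigenvalues and $\Pi_1(M),\dots,\Pi_d(M)$ the projections onto corresponding orthonormal eigenvectors, with ties resolved by a fixed measurable rule. The matrix
\[
Q(M)=2\sum_{i\in S}\Pi_i(M)-I_d
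\]
is symmetric and orthogonal, so it is its own inverse. We abbreviate $\lambda_i=\lambda_i(\Sigma)$, $\Pi_i=\Pi_i(\Sigma)=u_iu_i^\top$, $Q_S=Q(\Sigma)$ and $Q_{S,n}=Q(\Sigma_n)$.

Independently of the data, the indices are divided into blocks $\aleph_1,\aleph_2,\aleph_3$ with $|\aleph_1|=|\aleph_2|=m_n=\lfloor n/3\rfloor$. Since the observations are i.i.d., we may regard the blocks as fixed. Let $\bar X_n^r$ be the mean of block $r$, let $\widehat\Sigma_n$ be the empirical covariance matrix of block $3$, and set $\widehat Q_n=Q(\widehat\Sigma_n)$. The test process is
\[
\mathbb T_{n,S}(\ga)=\frac{\sqrt n}{m_n}\sum_{j\in\aleph_1}\ga(X_{n,j}-\bar X_n^1)
-\frac{\sqrt n}{m_n}\sum_{j\in\aleph_2}\ga\bigl(\widehat Q_n(X_{n,j}-\bar X_n^2)\bigr),\qquad\ga\in\F,
\]
and the Kolmogorov--Smirnov statistic in the direction $h$ is $T_{n,S}(h)=\|\mathbb T_{n,S}\|_{\F_h}$.

\section{Main theoretical results}\label{sec:main}

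We need a moment bound, first-order smoothness, a spectral gap and the null hypothesis.

\begin{assumptions}\leavevmode
\begin{enumerate}[label=(A\arabic*),nosep]
\item $P_n\to P$ weakly, and $\sup_n\E\|X_{n,1}\|^{4+\eta}<\infty$ for some $\eta>0$.
\item $f_n,f\in C^1(\R^d)$, $\|\nabla f\|_w<\infty$ and $\|\nabla f_n-\nabla f\|_w\to0$.
\item $\lambda_1>\dots>\lambda_d$.
\item For all large $n$, $P_n^c$ is invariant under $Q_{S,n}$.
\end{enumerate}
\end{assumptions}

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A4)}, $\mathbb T_{n,S}\law\mathbb L^S$ in $\ell^\infty(\F)$, where $\mathbb L^S$ is the tight centered Gaussian process \eqref{eq:limit} below, with covariance \eqref{eq:cov}. In particular, $T_{n,S}(h)\law\|\mathbb L^S\|_{\F_h}$ for every $h\in\mathbb S^{d-1}$.
\end{theorem}

To describe the limit, let $Y\sim P^c$ and let $f_a$ be the continuous density of $a^\top Y$, which exists by \eqref{eq:green}. Put $s(\ga_{a,b})=f_a(b)a$ and
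\[
\psi_i(y)=\sum_{j\ne i}\frac{(u_j^\top y)(u_i^\top y)}{\lambda_i-\lambda_j}\,u_j,\qquad
G_i(\ga)=2\int\ga(x)\bigl((u_i^\top x)I_d+xu_i^\top\bigr)\nabla f(Q_Sx+\mu)\,dx.
\]
Let $\mathbb B^1,\mathbb B^2,\mathbb B^3$ be independent $P^c$-Brownian bridges, that is, centered Gaussian processes with covariance $\Cov(g(Y),g'(Y))$. They act entrywise on vector- and matrix-valued functions, and $y$ denotes the identity function. Then
\begin{equation}\label{eq:limit}
\mathbb L^S(\ga)=\mathbb L^{(1)}(\ga)-\mathbb L^{(2)}(\ga)-\sum_{i\in S}G_i(\ga)^\top Z_i^3,
\end{equation}
where $\mathbb L^{(r)}(\ga)=\sqrt3\,\{\mathbb B^r(\ga)+s(\ga)^\top\mathbb B^r(y)\}$ and $Z_i^3=\sqrt3\,\mathbb B^3(\psi_i)$. The three terms are independent, and $P^cy=P^c\psi_i=0$. Hence, with $s_k=s(\ga_k)$ and $m(\ga)=\E[Y\ga(Y)]$,
\begin{multline}\label{eq:cov}
\Cov\bigl(\mathbb L^S(\ga_1),\mathbb L^S(\ga_2)\bigr)
=6\bigl\{P^c(\ga_1\ga_2)-P^c\ga_1P^c\ga_2+s_1^\top\Sigma s_2+s_1^\top m(\ga_2)+s_2^\top m(\ga_1)\bigr\}\\
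+3\sum_{i,j\in S}G_i(\ga_1)^\top P^c(\psi_i\psi_j^\top)\,G_j(\ga_2).
\end{multline}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~5.1 of \citet{ccfh}. Their assumption $\|P_n-P\|_\F\to0$ implies weak convergence by the Cram\'er--Wold device, and with their (T1) it gives (A1). Condition (A2) is the first-order part of their (T3). The limiting matrix in their (T4) is the covariance matrix of $P$, by uniform integrability, so (A3) holds. Condition (A4) is their invariance hypothesis. Their $f_a$ is a uniform limit of continuous functions and therefore agrees with ours. Thus \eqref{eq:limit} and \eqref{eq:cov} are their formulas, with $\psi_i$ written in centered coordinates. We do not assume their (T2), their (T2$'$), or the $C^2$ requirement and Hessian bound in their (T3).
\end{remark}

\subsection{Bootstrap calibration}

The weaker hypotheses carry over to the bootstrap result, Theorem~5.5 of \citet{ccfh}. Let $\mathcal C(P)$ be the set of sequences $(P_n)$ satisfying (A1)--(A4) with limit $P$. Fix $h\in\mathbb S^{d-1}$ and $\alpha\in(0,1)$. Let $T_n=T_{n,S}(h)$ be computed from an i.i.d.\ sample from $P$, and let $P_n^\dagger$ be a resampling law depending measurably on that sample. Denote by $J_n$ and $J_n^\dagger$ the distribution functions of the statistic under $P$ and under $P_n^\dagger$, and by $J$ that of $\|\mathbb L^S\|_{\F_h}$. The bootstrap $p$-value and critical value are
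\[
\pi_n=1-J_n^\dagger(T_n-),\qquad c_n=\inf\{x:J_n^\dagger(x)\ge1-\alpha\}.
\]

\begin{corollary}\label{cor:boot}
Suppose that the constant sequence $P$ belongs to $\mathcal C(P)$. Suppose also that, with probability tending to one, $P_n^\dagger$ equals a random law $\widetilde P_n$, where $(\widetilde P_n)\in\mathcal C(P)$ almost surely. Then $\|J_n-J\|_\infty\to0$, $\|J_n^\dagger-J\|_\infty\to0$ in probability, and both $\mathbb P(\pi_n\le\alpha)$ and $\mathbb P(T_n>c_n)$ tend to $\alpha$. If $J$ has a unique $(1-\alpha)$-quantile, then $c_n$ converges to it in probability.
\end{corollary}

\section{Discussion and concluding remarks}\label{sec:disc}

The proof of Theorem~\ref{thm:main} has a probabilistic step and a deterministic step, and the way the sample is split matters only in the first. For blocks with limiting proportions $\kappa_r>0$, one replaces $\sqrt3\,\mathbb B^r$ by $\kappa_r^{-1/2}\mathbb B^r$ and changes nothing else. For central symmetry, $S=\varnothing$, the third block can be discarded, and two equal blocks turn the constants $\sqrt3$ and $6$ into $\sqrt2$ and $4$.

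For a kernel-smoothed resampling law, the only convergence of densities left to check is (A2). This corresponds to hypothesis (SB-b) of \citet{ccfh}, and it remains a hypothesis here.

\section*{Supplementary Material}
Sections~\ref{sec:notation}--\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:boot} that of Corollary~\ref{cor:boot}.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\numberwithin{equation}{section}

\section{Notation and conventions}\label{sec:notation}

Assumptions (A1)--(A4) are in force, and $n$ is large. Weak convergence is defined through outer expectations. For ball-measurable maps with a separable limit this agrees with convergence for the ball $\sigma$-field \citep[Section~1.7]{vw96}. We quote two textbook results.

\begin{enumerate}[label=(R\arabic*)]
\item \emph{Donsker's theorem along sequences} \citep[Theorems~2.6.7 and~2.8.9]{vw96}. Let $\G$ be a pointwise measurable VC class with envelope $F$. Let $\nu_n,\nu$ be laws under which $F$ has uniformly bounded moments of some order greater than $2$, and suppose that $\Cov_{\nu_n}(g,g')\to\Cov_\nu(g,g')$ uniformly in $g,g'\in\G$. Then the empirical process of $k_n\to\infty$ independent draws from $\nu_n$ converges in $\ell^\infty(\G)$ to a tight $\nu$-Brownian bridge with uniformly $L_2(\nu)$-continuous paths.

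\item \emph{Extended continuous mapping theorem} \citep[Theorem~18.11]{vdv}. Let $\xi_n\law\xi$ in a metric space, with $\xi_n\in D_n$ and $\xi\in D_0$. Let $\Phi_n$ on $D_n$ and a continuous $\Phi$ on $D_0$ take values in another metric space. Suppose that whenever $z_n\in D_n$ converges to $z\in D_0$ along a subsequence, $\Phi_n(z_n)\to\Phi(z)$ along it. Then $\Phi_n(\xi_n)\law\Phi(\xi)$.
\end{enumerate}

By (A1) and uniform integrability, $\mu_n\to\mu$, $\Sigma_n\to\Sigma$ and $P_n^c\to P^c$ weakly, and the moments of order $4+\eta$ of these laws are bounded. By (A3), the maps $\lambda_i(\cdot)$ and $\Pi_i(\cdot)$ are continuous at $\Sigma$, so $Q_{S,n}\to Q_S$. Passing to the limit in (A4) gives $p\circ Q_S=p$, and hence
\begin{equation}\label{eq:sym}
Q_S\nabla p(x)=\nabla p(Q_Sx).
\end{equation}

Since $p$ and $\nabla p$ are integrable, $p$ vanishes at both ends of almost every line parallel to a given direction. Integrating along $a$, and along the directions orthogonal to $a$, we get
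\begin{equation}\label{eq:green}
\int\ga_{a,b}(x)\nabla p(x)\,dx=f_a(b)\,a=s(\ga_{a,b}),\qquad\text{where } f_a(b)=\int_{a^\perp}p(ba+x)\,dx.
\end{equation}
So the density $f_a$ is continuous and bounded by $K=\int\|\nabla p\|$.

\section{Auxiliary results}

The first lemma is a slab bound. The other two are deterministic, and their proofs apply equally along subsequences.

\begin{lemma}\label{lem:slab}
If $Y_n\to Y$ almost surely and $Y\sim P^c$, then $\sup_{\ga\in\F}\E|\ga(Y_n)-\ga(Y)|^2\to0$.
\end{lemma}

\begin{proof}
If $\ga_{a,b}(Y_n)\ne\ga_{a,b}(Y)$, then $|a^\top Y-b|\le\|Y_n-Y\|$. The supremum is therefore at most $2K\delta+\mathbb P(\|Y_n-Y\|>\delta)$ for every $\delta>0$.
\end{proof}

\begin{lemma}\label{lem:motion}
Let $A_nx=R_nx+v_n$, with $R_n$ orthogonal, $\sqrt n(R_n-I_d)\to H$ and $\sqrt n\,v_n\to v$. Let $\nu_n$ be probability measures such that $z_n=\sqrt n(\nu_n-P_n^c)$ converges in $\ell^\infty(\F)$ to a uniformly $L_2(P^c)$-continuous $z$. Then, uniformly in $\ga\in\F$,
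\[
\sqrt n\,\bigl\{\nu_n(\ga\circ A_n^{-1})-P_n^c\ga\bigr\}\to z(\ga)+\int\ga(x)\,\nabla p(x)^\top(Hx+v)\,dx.
\]
\end{lemma}

\begin{proof}
We have $\ga\circ A_n^{-1}\in\F$, and $A_n$ preserves Lebesgue measure, so the left side equals
\[
z_n(\ga\circ A_n^{-1})+\int\ga(x)\,\sqrt n\,\{p_n(A_nx)-p_n(x)\}\,dx.
\]
By Lemma~\ref{lem:slab} with $Y_n=A_n^{-1}Y$, the $L_2(P^c)$-distance from $\ga\circ A_n^{-1}$ to $\ga$ tends to zero uniformly in $\ga$. Since $z_n\to z$ uniformly and $z$ is uniformly continuous, the first term tends uniformly to $z(\ga)$.

For the second term, put $\tau_{n,t}(x)=\mu_n+x+t(A_nx-x)$. The fundamental theorem of calculus gives
\begin{equation}\label{eq:ftc}
\sqrt n\,\{p_n(A_nx)-p_n(x)\}=\Bigl(\int_0^1\nabla f_n(\tau_{n,t}(x))\,dt\Bigr)^{\!\top}\sqrt n\,(A_nx-x).
\end{equation}
The map $(g,\tau)\mapsto g\circ\tau$ is jointly continuous for the norm $\|\cdot\|_w$ when $\tau$ ranges over invertible affine maps. Indeed, a change of variables gives $\|g\circ\tau\|_w\le C\|g\|_w$ with $C$ locally bounded in $\tau$. By density, this reduces the claim to a fixed continuous $g$ with compact support, where dominated convergence applies.

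The affine maps $\tau_{n,t}$ tend to $x\mapsto x+\mu$ uniformly in $t\in[0,1]$. By (A2), $\sup_t\|\nabla f_n\circ\tau_{n,t}-\nabla p\|_w\to0$, so the first factor in \eqref{eq:ftc} tends to $\nabla p$ in $\|\cdot\|_w$. The second factor differs from $Hx+v$ by at most $\varepsilon_n(1+\|x\|)$, with $\varepsilon_n\to0$. Thus \eqref{eq:ftc} converges in $L_1(dx)$ to $\nabla p(x)^\top(Hx+v)$. As $|\ga|\le1$, the integrals against $\ga$ converge uniformly.
\end{proof}

\begin{lemma}\label{lem:spectral}
If $M_n$ is symmetric and $\sqrt n(M_n-\Sigma_n)\to\Delta$, then
\[
\sqrt n\,\{Q(M_n)-Q_{S,n}\}\to W=2\sum_{i\in S}(\zeta_iu_i^\top+u_i\zeta_i^\top),
\qquad\text{where }\zeta_i=\sum_{j\ne i}\frac{u_j^\top\Delta u_i}{\lambda_i-\lambda_j}\,u_j.
\]
\end{lemma}

\begin{proof}
Put $e_i=2\cdot\mathbf 1\{i\in S\}$. The eigenprojections of a matrix sum to $I_d$, and $\Pi_i(M)M=M\Pi_i(M)=\lambda_i(M)\Pi_i(M)$. For large $n$ we therefore have the exact identity
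\[
Q(M_n)-Q_{S,n}=\sum_{i\ne j}(e_i-e_j)\,\Pi_i(M_n)\Pi_j(\Sigma_n)
=\sum_{i\ne j}(e_i-e_j)\,\frac{\Pi_i(M_n)(M_n-\Sigma_n)\Pi_j(\Sigma_n)}{\lambda_i(M_n)-\lambda_j(\Sigma_n)}.
\]
Multiply by $\sqrt n$. Since $M_n$ and $\Sigma_n$ tend to $\Sigma$, the limit is
\[
\sum_{i\ne j}(e_i-e_j)\frac{\Pi_i\Delta\Pi_j}{\lambda_i-\lambda_j}
=\sum_ie_i\sum_{j\ne i}\frac{\Pi_j\Delta\Pi_i+\Pi_i\Delta\Pi_j}{\lambda_i-\lambda_j}=W.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y_{n,j}=X_{n,j}-\mu_n$ in blocks $1$ and $3$, and $Y_{n,j}=Q_{S,n}(X_{n,j}-\mu_n)$ in block $2$. By (A4), these vectors are i.i.d.\ with law $P_n^c$. Let $\nu_n^r$ be their empirical measure in block $r$. We index $\xi_n^r=\sqrt n(\nu_n^r-P_n^c)$ by
\[
\G=\F\cup\{y_k,\ y_ky_l:1\le k,l\le d\}.
\]

\medskip\noindent\textbf{The probabilistic step.}
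The class $\G$ consists of the half-space indicators and finitely many other functions, so it is VC, with envelope $1+\|y\|^2$. It is pointwise measurable, because $\ga_{a_k,b_k}\to\ga_{a,b}$ pointwise when $b_k\downarrow b$ and $\|a_k-a\|=o(b_k-b)$.

By Skorokhod's representation, there are $Y_n\sim P_n^c$ and $Y\sim P^c$ with $Y_n\to Y$ almost surely. Then $\sup_{g\in\G}\E|g(Y_n)-g(Y)|^2\to0$, by Lemma~\ref{lem:slab} for the half-spaces and by uniform integrability for the monomials. By the Cauchy--Schwarz inequality, the covariances converge uniformly on $\G\times\G$, so (R1) applies. The blocks are independent and $n/|\aleph_r|\to3$, whence
\begin{equation}\label{eq:clt}
\xi_n=(\xi_n^1,\xi_n^2,\xi_n^3)\law\sqrt3\,(\mathbb B^1,\mathbb B^2,\mathbb B^3)\quad\text{in }\ell^\infty(\G)^3.
\end{equation}

\medskip\noindent\textbf{The deterministic step.}
The block means $\bar Y_n^r=\nu_n^ry$ and the empirical covariance matrix satisfy
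\begin{equation}\label{eq:moments}
\sqrt n\,\bar Y_n^r=\xi_n^r(y),\qquad
\sqrt n(\widehat\Sigma_n-\Sigma_n)=\xi_n^3(yy^\top)-n^{-1/2}\xi_n^3(y)\xi_n^3(y)^\top.
\end{equation}
Consider the rigid motions $A_{n,1}x=x+\bar Y_n^1$ and $A_{n,2}x=Q_{S,n}\widehat Q_nx+\bar Y_n^2$. Their inverses send $Y_{n,j}$ to $X_{n,j}-\bar X_n^1$ in block $1$ and to $\widehat Q_n(X_{n,j}-\bar X_n^2)$ in block $2$. Hence
\begin{equation}\label{eq:two}
\mathbb T_{n,S}(\ga)=\sqrt n\,\bigl\{\nu_n^1(\ga\circ A_{n,1}^{-1})-P_n^c\ga\bigr\}
-\sqrt n\,\bigl\{\nu_n^2(\ga\circ A_{n,2}^{-1})-P_n^c\ga\bigr\}.
\end{equation}
By \eqref{eq:moments} and \eqref{eq:two}, $\mathbb T_{n,S}=\Phi_n(\xi_n)$ for a nonrandom map $\Phi_n$ defined on the set $D_n$ of possible values of $\xi_n$.

Suppose that elements $z_n\in D_n$ converge, along a subsequence, to a triple $z=(z^1,z^2,z^3)$ of uniformly $L_2(P^c)$-continuous maps. By \eqref{eq:moments} and Lemma~\ref{lem:spectral} with $\Delta=z^3(yy^\top)$,
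\[
\sqrt n\,(Q_{S,n}\widehat Q_n-I_d)=Q_{S,n}\sqrt n\,(\widehat Q_n-Q_{S,n})\to Q_SW.
\]
So Lemma~\ref{lem:motion} applies to the two terms of \eqref{eq:two}, with $(H,v)=(0,z^1(y))$ and $(H,v)=(Q_SW,z^2(y))$, respectively. By \eqref{eq:green} and \eqref{eq:sym}, $\Phi_n(z_n)\to\Phi(z)$ in $\ell^\infty(\F)$, where
\[
\Phi(z)(\ga)=\bigl\{z^1(\ga)+s(\ga)^\top z^1(y)\bigr\}-\bigl\{z^2(\ga)+s(\ga)^\top z^2(y)\bigr\}
-\int\ga(x)\,\nabla p(Q_Sx)^\top Wx\,dx.
\]
Since $Wx=2\sum_{i\in S}((u_i^\top x)I_d+u_ix^\top)\zeta_i$, the last integral is $\sum_{i\in S}G_i(\ga)^\top\zeta_i$.

The functions $s$ and $G_i$ are bounded on $\F$ by (A2), so $\Phi$ is linear and continuous. By \eqref{eq:clt} and (R2), $\mathbb T_{n,S}$ converges to the tight centered Gaussian process $\Phi(\sqrt3(\mathbb B^1,\mathbb B^2,\mathbb B^3))$. For $z^3=\sqrt3\,\mathbb B^3$ we have $\zeta_i=\sqrt3\,\mathbb B^3(\psi_i)=Z_i^3$, so this process is \eqref{eq:limit}. The assertion about $T_{n,S}(h)$ follows because $\|\cdot\|_{\F_h}$ is continuous.
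\end{proof}

\section{Bootstrap validity}\label{sec:boot}

\begin{proof}[Proof of Corollary~\ref{cor:boot}]
We first check that $J$ is continuous. A tight centered Gaussian law is log-concave \citep{borell} and gives positive mass to every ball around the origin \citep[Section~3.6]{bogachev}. Hence $\log J$ is finite and concave, and so continuous, on $(0,\infty)$. Moreover $J(0)=0$, because the variance of $\mathbb L^S(\ga_{h,0})$ is at least six times that of $\mathbf 1\{h^\top Y\le0\}+f_h(0)h^\top Y$. The latter variable is not constant, since $h^\top Y$ is centered and has a density.

By Theorem~\ref{thm:main} and P\'olya's theorem, the distribution function of the statistic converges uniformly to $J$ along every sequence in $\mathcal C(P)$. Applying this to the constant sequence and to almost every realization of $(\widetilde P_n)$ gives the first two assertions. The second of them implies the convergence of $c_n$ when the quantile is unique. It also gives $\pi_n=1-J(T_n)+o_{\mathbb P}(1)$, so $\pi_n$ is asymptotically uniform on $(0,1)$. The inclusions $\{\pi_n<\alpha\}\subseteq\{T_n>c_n\}\subseteq\{\pi_n\le\alpha\}$ complete the proof.
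\end{proof}

\end{document}
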